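\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\m{\mathfrak m}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\bL{\overline{\Lambda}}
\def\bG{\overline{\Gamma}}
\def\N{\mathcal N}
\def\cP{\mathcal P}
\def\Q{\mathcal Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\pmd}{\underline{mod}}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\pfl}{\underline{fl}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

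\title{\bf Stable equivalences of Noether algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\La$ be a module-finite algebra over a complete Noetherian local ring.
We prove that the stable category of finitely generated $\La$-modules determines, up to Morita equivalence, the quotient of $\La$ by its largest ideal of finite length.
If $\La$ has positive depth, every stable equivalence comes from a Morita equivalence.
The Auslander--Reiten conjecture on non-projective simple modules is proved for these algebras and for all non-artinian local ones.
For an arbitrary $\La$ it is reduced to the conjecture for an explicit Artin algebra $e\La e$.

\vspace{6pt}
\noindent
{\bf Math Subject Classification 2020}: 16G30, 16G70, 16D90, 13C60
\end{abstract}

\section{Introduction}

By a {\it Noether algebra} we mean an algebra $\La$ which is finitely generated as a module over a commutative Noetherian complete local ring.
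Its stable category $\pmd\La$ is the category of finitely generated left $\La$-modules modulo the maps which factor through projective modules.
A {\it stable equivalence} between Noether algebras $\La$ and $\Ga$, possibly over different rings, is an equivalence of additive categories
$$
\Phi:\pmd\La\longrightarrow\pmd\Ga .
$$
No compatibility with scalars, syzygies or exact sequences is required.

We consider two problems.
The first is to decide when two algebras are stably equivalent.
The second is the following conjecture, in which $s(\La)$ is the number of isomorphism classes of non-projective simple $\La$-modules.
\begin{itemize}
\item[(AR)] If $\La$ and $\Ga$ are stably equivalent, then $s(\La)=s(\Ga)$.
\end{itemize}
Both were raised for Artin algebras by Auslander and Reiten; see \cite{AR} and \cite[Conjecture (5)]{ARS}.
In that case Mart\'{\i}nez-Villa \cite{MV} reduced (AR) to self-injective algebras, for which it is open.
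The stable category is defined over every Noetherian ring \cite{AB}, but we know of no earlier general answer to either problem in positive dimension.
The purpose of this paper is to supply one.

In \S 3 we recognize the modules of finite length inside $\pmd\La$.
In \S 4 we use functors on these modules to recover the quotient $\bL$ of $\La$ by its largest ideal of finite length, up to Morita equivalence (Theorem \ref{morita}).
This leads to a complete solution of the first problem when $\La$ has positive depth.
Apart from semisimple factors, $\Ga$ must be Morita equivalent to $\La$, and $\Phi$ must come from a Morita equivalence (Theorem \ref{rigid}).
In particular, a complete local ring of positive depth is determined by its stable category.
The analogue for maximal Cohen--Macaulay modules is false, by Kn\"orrer periodicity \cite{Kn}.

The last section contains the main Theorem \ref{main}.
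Let $e$ be the idempotent which belongs to the projective $\La$-modules of finite length.
We show that the Artin algebra $e\La e$ is invariant up to stable equivalence, and that the integer $s(\La)-s(e\La e)$ is invariant as well.
Hence (AR) holds whenever one of the two algebras has positive depth, or is local and not artinian.
We do not prove (AR) for Artin algebras; our result shows that this is the only case which remains.

\section{Preliminary and Notation}

From now on $\La$ and $\Ga$ are Noether algebras over $(R,\m)$ and $(R',\m')$ respectively.
Objects attached to $\Ga$ are marked with a prime.
We write $J$ for the Jacobson radical of $\La$, so that $J^r\subseteq\m\La\subseteq J$ for some $r$, and $D$ for the Matlis duality over $R$.
The category $\md\La$ of finitely generated left modules is Krull--Schmidt and has projective covers.
Its full subcategory of modules of finite length is denoted by $\fl\La$, and the corresponding full subcategory of $\pmd\La$ by $\pfl\La$.

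For $X\in\md\La$ and any module $Y$, let $\pHom(X,Y)$ be $\Hom_\La(X,Y)$ modulo the maps which factor through a projective module.
A finite set of generators of $\Hom_\La(X,\La)$ gives a map $X\to P^X$ to a free module of finite rank, and there is an exact sequence
\begin{equation}\label{approx}
\Hom_\La(P^X,Y)\to\Hom_\La(X,Y)\to\pHom(X,Y)\to0 .
\end{equation}
Thus $\pHom(X,-)$ commutes with direct limits.
It is also half-exact; see for instance \cite[\S 2]{Y}, where commutativity is not used for this fact.

We represent objects of $\pmd\La$, such as transposes and images under stable equivalences, by modules without projective summands.
Let $X$ be indecomposable and non-projective.
Since $\End_\La(X)$ is local, a map $X\to Y$ is a split monomorphism in $\pmd\La$ if and only if it is one in $\md\La$.
If it is not, we call it {\it radical}.

\begin{notation}
Let $H$ be the largest left ideal of $\La$ of finite length.
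It consists of the elements killed by a power of $\m$, so it is a two-sided ideal.
Put $\bL=\La/H$.
We say that $\La$ has {\it positive depth} if $H=0$.
Write $1$ as a sum of orthogonal primitive idempotents, and let $e$ be the sum of those which lie in $H$.
Then $e\La e$ is an Artin algebra.
\end{notation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[$(1)$]
For a simple left module $S$, the following are equivalent: $eS\ne0$; \ $HS=S$; \ the projective cover of $S$ has finite length.
The same holds for right modules.
\item[$(2)$]
If $X\in\fl\La$ and $HY=0$, then $\pHom(X,Y)=\Hom_\La(X,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $S=\La\varepsilon/J\varepsilon$, with $\varepsilon$ one of the chosen idempotents.
The largest submodule of finite length of $\La\varepsilon$ is $H\varepsilon$, and $HS=S$ means $H\varepsilon\not\subseteq J\varepsilon$.
Hence each condition is equivalent to $\varepsilon\in H$.

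(2) A map $X\to\La^n$ has its image in $H\La^n$, which every map $\La^n\to Y$ sends into $HY=0$.
\end{proof}

We use the Mittag-Leffler principle in the following form.
\begin{itemize}
\item[(ML)]
The inverse limit is exact on inverse sequences of $R$-modules of finite length.
A system of non-empty cosets of submodules in such a sequence has a non-empty inverse limit.
\end{itemize}
We also need two facts from Auslander's theory \cite[Chapter II]{Au}.
\begin{itemize}
\item[(A1)]
If $X\in\fl\La$ is indecomposable and not injective, there is an almost split sequence $0\to X\to E\to\Tr DX\to0$ in $\md\La$.
\item[(A2)]
An almost split sequence in $\md\La$ is determined by either end term.
An indecomposable non-projective module $Z$ is the right end of such a sequence if $\md\La$ has a right almost split map to $Z$.
\end{itemize}

\section{Characterizing modules of finite length}

\begin{prop}\label{finite}
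For an indecomposable non-projective $X\in\md\La$, the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $X$ has finite length.
\item[$(2)$] The functor $\rad\pHom(X,-)$ on $\pmd\La$ is finitely generated.
That is, there is a radical map $u:X\to E$ through which every radical map from $X$ factors in $\pmd\La$.
\end{itemize}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$:
If $X$ is not injective, take $u$ from (A1).
Otherwise take $X\to X/\soc X$.

$(2)\Rightarrow(1)$:
Combining $u$ with $X\to P^X$ gives a radical map $v:X\to E\oplus P^X$.
Every radical map from $X$ factors through $v$ in $\md\La$.
Suppose that $X$ has infinite length.
Then each projection $\pi_n:X\to X/\m^nX$ is radical, so
$$
T_n=\{\,g:E\oplus P^X\to X/\m^nX \mid gv=\pi_n\,\}
$$
is a non-empty coset in an $R$-module of finite length.
By (ML), $\varprojlim T_n$ is not empty.
As $X=\varprojlim X/\m^nX$, an element of this limit is a left inverse of $v$.
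This is a contradiction.
\end{proof}

Condition (2) refers only to the additive category $\pmd\La$.
Hence we obtain:

\begin{cor}\label{restrict}
Every stable equivalence $\Phi:\pmd\La\to\pmd\Ga$ restricts to an equivalence $\pfl\La\to\pfl\Ga$.
\end{cor}

The next proposition implies that $\Phi$ is determined by this restriction.

\begin{prop}\label{dense}
The contravariant functor $X\mapsto\pHom(X,-)|_{\pfl\La}$ is fully faithful on $\pmd\La$.
\end{prop}

\begin{proof}
Let $X,Y\in\md\La$.
Every map from $X$ to a module of finite length factors through some $\pi_n:X\to X/\m^nX$.
So a natural transformation $\pHom(X,-)\to\pHom(Y,-)$ on $\pfl\La$ is determined by the images of the $\pi_n$.
These form an element of $\varprojlim\pHom(Y,X/\m^nX)$.
Apply (ML) to the exact sequences
$$
\Hom_\La(P^Y,X/\m^nX)\to\Hom_\La(Y,X/\m^nX)\to\pHom(Y,X/\m^nX)\to0 .
$$
By (\ref{approx}) it follows that $\pHom(Y,X)\to\varprojlim\pHom(Y,X/\m^nX)$ is bijective.
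Thus the transformation is induced by a unique element of $\pHom(Y,X)$.
\end{proof}

\section{Characterizing divisible modules}

In this section we extend a stable equivalence to certain infinitely generated modules, viewed as direct limits of representable functors.
For Artin algebras this technique was developed by Krause \cite{Kr}.

\begin{defn}
(1) A $\La$-module $M$ is {\it divisible} if it is the union of an increasing sequence of submodules of finite length and $M=\m M$.
The last condition is equivalent to $M=JM$, that is, to $M$ having no simple quotient.
Let $\Div\La$ be the category of these modules.

(2) A contravariant additive functor $F$ from $\pfl\La$ to abelian groups is {\it divisible} if it is the direct limit of a sequence of representable functors, and has no non-zero morphism to a representable functor.
\end{defn}

For any module $M$ put $F_M=\pHom(-,M)|_{\pfl\La}$.
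If $M$ is divisible, then $HM=H\m^nM=0$ for large $n$.
By Lemma \ref{basic} we then have $F_M(X)=\Hom_\La(X,M)$.

\begin{prop}\label{div}
The assignment $M\mapsto F_M$ is an equivalence from $\Div\La$ to the category of divisible functors.
A map $f$ in $\Div\La$ is injective if and only if $F_f$ is a monomorphism in the category of all functors.
\end{prop}

\begin{proof}
If $M=\varinjlim M_i$ with $M_i\in\fl\La$, then $F_M=\varinjlim F_{M_i}$.
Yoneda's lemma gives
$$
\Hom(F_M,G)=\varprojlim G(M_i)
$$
for every functor $G$.
For $G=F_N$ with $N$ divisible, this is $\varprojlim\Hom_\La(M_i,N)=\Hom_\La(M,N)$.
Hence $M\mapsto F_M$ is fully faithful on $\Div\La$.

Let $M=\bigcup M_i$ be divisible and let $X\in\fl\La$ be killed by $\m^n$.
For each $i$ there is $j$ with $M_i\subseteq\m^nM_j$.
Then $\pHom(M_j,X)\to\pHom(M_i,X)$ is zero.
Therefore $\Hom(F_M,F_X)=0$, and $F_M$ is divisible.

Conversely, let $F=\varinjlim F_{M_i}$ be a divisible functor.
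Choose the $M_i\in\fl\La$ without projective summands, lift the transition maps to module maps, and put $M=\varinjlim M_i$.
Then $F\cong F_M$.
Suppose that there is an epimorphism $g:M\to S$ with $S$ simple, and let $P\to S$ be a projective cover.
The morphism $F_g$ is zero, so each composite $M_i\to M\to S$ lifts to $P$.
The lifts form a non-empty coset in $\Hom_\La(M_i,P)$, which has finite length.
By (ML), $g$ lifts to a map $M\to P$, and this map is surjective by Nakayama's lemma.
Since $P$ is finitely generated, some $M_i$ maps onto $P$.
Then $P$ is a summand of $M_i$, a contradiction.
Thus $M$ is divisible.

The last assertion holds because $F_M(X)=\Hom_\La(X,M)$, and a non-zero kernel contains a simple module.
\end{proof}

Let $W=D(\bL)$ be the Matlis dual of the right module $\bL$.
It is an artinian injective cogenerator for left $\bL$-modules, with $\End_\La(W)\cong\bL^{\rm op}$.
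It is divisible, because $W/\m W$ is dual to the annihilator of $\m$ in $\bL$, which is zero.

\begin{lemma}\label{inj}
An indecomposable $M\in\Div\La$ is a direct summand of $W$ if and only if every injective map $M\to N$ with $N\in\Div\La$ splits.
\end{lemma}

\begin{proof}
The condition is necessary, as divisible modules are $\bL$-modules.
For the converse, note that $\soc M$ is essential in $M$ and is a countable sum of simple $\bL$-modules.
So $M$ embeds in a countable direct sum of copies of $W$.
This sum is divisible, and it is injective over the Noetherian ring $\bL$.
If the embedding splits, $M$ is the injective envelope of a simple $\bL$-module, and hence a summand of $W$.
\end{proof}

\begin{thm}\label{morita}
If $\La$ and $\Ga$ are stably equivalent, then $\bL$ and $\bG$ are Morita equivalent.
\end{thm}

\begin{proof}
By Corollary \ref{restrict}, a stable equivalence $\Phi$ identifies the functor categories on $\pfl\La$ and $\pfl\Ga$.
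This identification preserves divisible functors and monomorphisms.
Proposition \ref{div} therefore gives an equivalence $\Psi:\Div\La\to\Div\Ga$, which preserves and reflects injective maps, together with natural isomorphisms
\begin{equation}\label{pairing}
\Hom_\La(X,M)\cong\Hom_\Ga(\Phi X,\Psi M)
\qquad(X\in\pfl\La,\ M\in\Div\La).
\end{equation}
The modules $W$ and $W'$ are finite direct sums of indecomposables.
By Lemma \ref{inj}, $\add\Psi W=\add W'$.
Hence $\End_\Ga(\Psi W)\cong\bL^{\rm op}$ is Morita equivalent to $\End_\Ga(W')\cong\bG^{\rm op}$.
\end{proof}

In the next theorem the hypothesis is imposed on only one of the two algebras.

\begin{thm}\label{rigid}
Suppose that $\La$ has positive depth, and let $\Phi:\pmd\La\to\pmd\Ga$ be a stable equivalence.
Then $\Ga$ is the product of $\bG$ and a semisimple ring.
Moreover $\Phi$ is isomorphic to the functor induced by an equivalence $\md\La\to\md\bG$.
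\end{thm}

\begin{proof}
(i)
We claim that $H'Y=0$ for every indecomposable non-projective $Y\in\fl\Ga$.
By Lemma \ref{basic} we have $\pfl\La=\fl\La$.
So the projection $q:Y\to Y/H'Y$ corresponds under $\Phi$ to a map $f$ in $\fl\La$.
Since $H'$ kills $\Psi W$, the map $\Hom_\Ga(q,\Psi W)$ is bijective.
By (\ref{pairing}), so is $\Hom_\La(f,W)$.
As $W$ is an injective cogenerator for $\La=\bL$, the map $f$ is an isomorphism.
Thus $q$ is invertible in $\pmd\Ga$.
It is then a split monomorphism of modules, which proves the claim.

(ii)
Let $P$ be an indecomposable projective $\Ga$-module.
If $P$ has infinite length, (i) applies to each $P/\m'^nP$ with $n\ge1$, and we get $H'P=0$.
If $P$ has finite length, its simple top is not killed by $H'$.
By (i) this top is projective, so $P$ is simple.
Hence $\Ga=P_1\oplus P_2$, where $P_1$ is semisimple and $\soc P_2=0$.
We have $\Hom_\Ga(P_1,P_2)=0$.
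We also have $\Hom_\Ga(P_2,P_1)=0$, since a non-zero map would split a simple summand off $P_2$.
This gives the product decomposition.
We may now assume that $\Ga=\bG$.

(iii)
The restriction of $\Phi$ is an equivalence of abelian categories $\fl\La\to\fl\Ga$.
It extends to an equivalence $\Theta:\md\La\to\md\Ga$, as in Gabriel \cite{G}.
Indeed, $X\mapsto(X/J^nX)_n$ identifies $\md\La$ with the category of sequences of epimorphisms $X_{n+1}\to X_n$ in $\fl\La$ whose kernels are $J^nX_{n+1}$.
The submodule $J^nX_{n+1}$ is an iterated radical, so this description involves only the abelian category $\fl\La$.

For $X\in\pmd\La$ and $Z\in\fl\La$ we now have natural isomorphisms
$$
\pHom(\Phi X,\Phi Z)\cong\pHom(X,Z)\cong\pHom(\Theta X,\Theta Z)\cong\pHom(\Theta X,\Phi Z).
$$
By Proposition \ref{dense}, $\Phi X\cong\Theta X$ in $\pmd\Ga$, naturally in $X$.
\end{proof}

Morita equivalent commutative rings are isomorphic, so we obtain:

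\begin{cor}
Let $R$ and $R'$ be stably equivalent commutative Noetherian complete local rings.
Then $R/H^0_\m(R)\cong R'/H^0_{\m'}(R')$.
If one of them has positive depth, then $R\cong R'$.
\end{cor}

\begin{rem}
Completeness cannot be omitted.
A discrete valuation ring and its completion have the same stable category, namely the category of modules of finite length.
Nor can $\bL$ be replaced by $\La$ in Theorem \ref{morita}: over a field $k$, the algebra $k[x]/(x^2)$ is stably equivalent to the algebra of upper triangular $2\times2$ matrices.
\end{rem}

\section{Counting simple modules}

The following is the main theorem.
Here $e'$ is the idempotent of $\Ga$ defined in the same way as $e$.

\begin{thm}\label{main}
Let $\La$ and $\Ga$ be stably equivalent Noether algebras.
Then the Artin algebras $e\La e$ and $e'\Ga e'$ are stably equivalent, and
$$
s(\La)-s(e\La e)=s(\Ga)-s(e'\Ga e').
$$
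\end{thm}

The idea of restricting a stable equivalence to a corner ring comes from \cite{MV}, where a different idempotent is used.
Put $A=e\La e$.
We consider three classes of modules in $\fl\La$:
\begin{itemize}
\item $\N$ consists of the quotients of modules in $\add\La e$;
\item $\cP$ consists of the cokernels of maps in $\add\La e$;
\item $\Q$ consists of the $Y\in\N$ such that $eY$ is projective over $A$.
\end{itemize}
The same letters denote the corresponding full subcategories of $\pmd\La$.
Recall that $X\mapsto eX$ is an equivalence from the module category $\cP$ to $\md A$.
Recall also that $\Hom_\La(X,Y)=\Hom_A(eX,eY)$ for $X\in\cP$ and any $Y$.

\begin{lemma}\label{corner}
Let $Y\in\N$, and let $P\to Y$ be a projective cover with kernel $K$.
\begin{itemize}
\item[$(1)$] $\pHom_\La(X,Y)=\pHom_A(eX,eY)$ for all $X\in\cP$.
\item[$(2)$] The following are equivalent: $Y\in\Q$; \ $eK=0$; \ $\pHom_\La(X,Y)=0$ for all $X\in\cP$.
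\end{itemize}
\end{lemma}

\begin{proof}
Since $P\in\add\La e$, the $A$-module $eP$ is projective, and $eK\subseteq eJP=\rad_A(eP)$.
Thus $eP\to eY$ is a projective cover.
A map $X\to Y$ lifts to $P$ if and only if $eX\to eY$ lifts to $eP$, which proves (1).
Each condition in (2) now says that $eY$ is projective.
\end{proof}

Call a simple $\La$-module {\it exceptional} if it lies in $\Q$ and is not projective.
These are the simple modules which become projective on passing from $\La$ to $A$.

\begin{lemma}\label{exceptional}
An indecomposable non-projective $Y\in\fl\La$ is an exceptional simple module if and only if it satisfies the following conditions.
\begin{itemize}
\item[$(a)$] $Y\in\Q$.
\item[$(b)$] No simple submodule of $Y$ is killed by $e$.
\item[$(c)$] Every radical map $Y\to X$ with $X\in\N$ factors, in $\pmd\La$, through a radical map $Y\to Y_1$ with $Y_1\in\Q$.
\end{itemize}
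\end{lemma}

\begin{proof}
Let $Y=P/K$ be exceptional, with $P$ its projective cover.
Conditions $(a)$ and $(b)$ are clear, and $eK=0$ by Lemma \ref{corner}.
Let $f:Y\to X$ be radical, with $X\in\N$.
Since $Y$ is simple, $f(Y)\subseteq JX$.
If $P_1\to X$ is a projective cover, $f$ therefore lifts to a map $\tilde f:P\to JP_1$.
Put $Y_1=P_1/\tilde f(K)$.
Then $eY_1=eP_1$, so $Y_1\in\Q$.
The map $f$ factors through the induced map $Y\to Y_1$, which is radical because its image lies in $JY_1$.
This proves $(c)$.

Conversely, assume the three conditions, and suppose that $Y$ is not simple.
Take a simple submodule $T\subset Y$.
Since $Y$ is indecomposable, $T\subseteq JY$.
Apply $(c)$ to the projection $f:Y\to Y/T$.
After adding the projective cover of $Y/T$ to $Y_1$, we have $f=hg$ in $\md\La$, where $g:Y\to Y_1$ is radical and $Y_1\in\Q$.

The map $ef:eY\to e(Y/T)$ is a projective cover, since $eY$ is projective and $eT\subseteq eJY=\rad_A(eY)$.
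As $eY_1$ is projective, there is $k:eY_1\to eY$ with $(ef)k=eh$.
It follows that $k(eg)$ is an automorphism of $eY$.

Write $Y_1=P_1/K_1$ with $P_1$ its projective cover, so that $eK_1=0$.
The map $k$ extends to a $\La$-linear map $P_1\to Y$.
The image of $K_1$ is killed by $e$, and so is zero by $(b)$.
We obtain $\tilde k:Y_1\to Y$ such that $\tilde kg$ is bijective on $eY$.
Since $eY$ generates $Y$, the map $\tilde kg$ is surjective, and hence an automorphism.
This contradicts the fact that $g$ is radical.
\end{proof}

For an indecomposable object $Z$ of $\pmd\La$, let $S_Z=\pHom(-,Z)/\rad\pHom(-,Z)$ be the corresponding simple functor.
Write $\Omega^2S_Z$ for its second syzygy in a minimal projective resolution.

\begin{lemma}\label{syzygy}
Let $0\to X\xrightarrow{u}E\xrightarrow{v}Z\to0$ be an almost split sequence in $\md\La$.
Then $\Omega^2S_Z$ is the image of $\pHom(-,u)$.
If this image is non-zero, its projective cover is $\pHom(-,X)$.
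\end{lemma}

\begin{proof}
By half-exactness, and because $v$ is right almost split, the sequence
$$
\pHom(-,X)\to\pHom(-,E)\to\pHom(-,Z)\to S_Z\to0
$$
is exact.
The maps $u$ and $v$ lie in the radical of the category, and $X$ is indecomposable.
Both assertions follow.
\end{proof}

We now prove Theorem \ref{main} in four steps.
Fix a stable equivalence $\Phi:\pmd\La\to\pmd\Ga$.
Each step applies equally to a quasi-inverse of $\Phi$, and to the stable equivalence
$$
\Phi^\circ=\Tr\Phi\Tr:\pmd\La^{\rm op}\longrightarrow\pmd\Ga^{\rm op}.
$$

\begin{itemize}
\item[(Step 1)] $\Phi$ takes $\N$ onto $\N'$.
\end{itemize}

\begin{proof}
Let $X\in\fl\La$.
By Lemma \ref{basic}, $X\in\N$ if and only if $H$ kills no simple quotient of $X$, that is, $X=HX$.
Divisible modules are killed by $H$, and $W$ is a cogenerator for $\bL$-modules.
Hence $X=HX$ if and only if $\Hom_\La(X,M)=0$ for all $M\in\Div\La$.
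This condition is preserved by Corollary \ref{restrict} and (\ref{pairing}).
\end{proof}

\begin{itemize}
\item[(Step 2)] $\Phi$ takes $\cP$ onto $\cP'$ and $\Q$ onto $\Q'$.
In particular $e\La e$ and $e'\Ga e'$ are stably equivalent.
\end{itemize}

\begin{proof}
Let $P_1\to P_0\to X\to0$ be a minimal projective presentation of a module without projective summands.
The projective cover of $\Tr X$ is $\Hom_\La(P_1,\La)$.
Thus $X\in\cP$ if and only if $X\in\N$ and $\Tr X$ lies in the class $\N$ for $\La^{\rm op}$.
Step 1, applied to $\Phi$ and $\Phi^\circ$, shows that $\cP$ is preserved.
By Lemma \ref{corner}(2), so is $\Q$.
Finally, Lemma \ref{corner}(1) identifies the subcategory $\cP$ of $\pmd\La$ with $\pmd e\La e$.
\end{proof}

The next step adapts the argument by which stable equivalences of Artin algebras are shown to respect almost split sequences; compare \cite[Chapter X]{ARS}.

\begin{itemize}
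\item[(Step 3)]
Let $X\in\fl\La$ be indecomposable and non-projective.
If $X$ has a simple submodule $T$ killed by $e$, then $\Phi X$ has a simple submodule killed by $e'$.
\end{itemize}

\begin{proof}
The right module $DX$ has finite length, and its simple quotient $DT$ is killed by $e$.
By Lemma \ref{basic}, $DX$ is not projective and does not belong to the class $\N$ for $\La^{\rm op}$.
In particular $X$ is not injective.
So (A1) gives an almost split sequence
$$
0\to X\xrightarrow{u}E\xrightarrow{v}Z\to0,\qquad Z=\Tr DX .
$$

We claim that $u\ne0$ in $\pmd\La$.
It is enough to find a radical map from $X$ which is non-zero in $\pmd\La$.
If $X$ is not simple, take $X\to X/JX$.
This map does not lift to a projective cover, since a lift would be surjective and would split.
If $X=T$ is simple, it is a $\bL$-module and so embeds in $W=\m W$.
Then $T\subseteq\m V$ for some submodule $V\subset W$ of finite length.
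The inclusion $T\to V$ is radical, and it is non-zero in $\pmd\La$ by Lemma \ref{basic}(2).
This proves the claim.

By Lemma \ref{syzygy}, $\Omega^2S_Z$ is non-zero with projective cover $\pHom(-,X)$.
Hence $\Omega^2S_{\Phi Z}$ is non-zero with projective cover $\pHom(-,\Phi X)$.
A representative of $\Phi v$, together with a projective cover of $\Phi Z$, is a right almost split map to $\Phi Z$ in $\md\Ga$.
By (A2) there is an almost split sequence ending in $\Phi Z$, and by Lemma \ref{syzygy} its first term is $\Phi X$.
This term has finite length and is not injective.
So (A1) and (A2) give $\Phi Z\cong\Tr D'\Phi X$, or equivalently
$$
D'\Phi X\cong\Tr\Phi Z=\Phi^\circ(DX).
$$
By Step 1 for $\Phi^\circ$, this module does not belong to the class $\N$ for $\Ga^{\rm op}$.
It therefore has a simple quotient killed by $e'$.
The dual of that quotient is the required submodule of $\Phi X$.
\end{proof}

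\begin{itemize}
\item[(Step 4)] $s(\La)-s(e\La e)=s(\Ga)-s(e'\Ga e')$.
\end{itemize}

\begin{proof}
Let $n(\bL)$ be the number of simple $\bL$-modules, and $\ell(\La)$ the number of exceptional simple $\La$-modules.
By Lemma \ref{basic}, the simple modules killed by $e$ are the simple $\bL$-modules, and none of them is projective over $\La$.
The other simple modules $S$ correspond bijectively to the simple $e\La e$-modules $eS$, and $eS$ is projective whenever $S$ is.
Therefore
$$
s(\La)=n(\bL)+s(e\La e)+\ell(\La).
$$
Theorem \ref{morita} gives $n(\bL)=n(\bG)$.
By Steps 1, 2 and 3, the three conditions of Lemma \ref{exceptional} hold for $Y$ if and only if they hold for $\Phi Y$.
Hence $\ell(\La)=\ell(\Ga)$, and the proof of Theorem \ref{main} is complete.
\end{proof}

\begin{cor}
Let $\La$ and $\Ga$ be stably equivalent Noether algebras, and suppose that $e\La e$ is semisimple or zero.
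Then $s(\La)=s(\Ga)$.
This applies when $\La$ has no non-zero projective module of finite length, and in particular when $\La$ has positive depth or is local and not artinian.
\end{cor}

\begin{proof}
The stable category of $e\La e$ is zero, and hence so is that of $e'\Ga e'$.
Thus $s(e\La e)=s(e'\Ga e')=0$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Theorem \ref{main} shows that (AR) holds for a stably equivalent pair $\La,\Ga$ if and only if it holds for the pair $e\La e$, $e'\Ga e'$.
Together with \cite{MV}, it follows that (AR) for all Noether algebras is equivalent to (AR) for self-injective Artin algebras.
\end{rem}

\end{document}
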